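# A short proof of the consistency of kernel change-point detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garreau and Arlot proved that penalized kernel least squares finds the true number of change-points with high probability and locates them at rate $\log(n)/n$. We give a one-page proof of their non-asymptotic theorem, with a wider range of penalties and smaller constants. It uses one algebraic identity, the bounded differences inequality, and a count of cuts. It needs no decomposition of the risk, no separate concentration inequalities for linear and quadratic terms, and no lemmas on the approximation error.

## 1. The theorem

We use the setting of Garreau and Arlot [5]. Let $X_1,\dots,X_n$, $n\ge2$, be independent random variables in a measurable space. Let $k$ be a measurable positive semidefinite kernel with separable reproducing kernel Hilbert space $\mathcal H$. Assume that, for some $M>0$,
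$$k(X_i,X_i)\le M^2\quad\text{almost surely, for every } i.$$
Then the $Y_i=k(\cdot,X_i)$ are independent random vectors in $\mathcal H$ with $\|Y_i\|\le M$. Write $\mu_i=\mathbb EY_i$.

We identify a segmentation with its set of *cuts* $U\subseteq\{1,\dots,n-1\}$. Its *segments* are the integer intervals $(a,b]$, where $a<b$ are consecutive elements of $U\cup\{0,n\}$. Let $\bar Y_I$ be the average of the $Y_i$ over $I$. The kernel least-squares cost is
$$R(U)=\sum_{i=1}^nk(X_i,X_i)-\sum_I\frac1{|I|}\sum_{i,j\in I}k(X_i,X_j)=\sum_{i=1}^n\|Y_i\|^2-\sum_I|I|\,\|\bar Y_I\|^2,$$
where $I$ runs over the segments of $U$. The kernel change-point estimator [1, 6] with constant $C>0$ is any minimizer $\widehat U$ of
$$R(U)+\beta|U|,\qquad \beta=CM^2 .$$
Up to the additive constant $\beta$, this is $n$ times the criterion of [5].

The true cuts are $T=\{t:\mu_t\ne\mu_{t+1}\}=\{t_1<\dots<t_K\}$. There are $D=K+1$ true segments, and $L$ denotes the length of the shortest. For $y>0$, put
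$$\lambda=y+\log n+1,\qquad \Delta_j=\|\mu_{t_j}-\mu_{t_j+1}\|,\qquad \Delta=\min_j\Delta_j .$$
In the notation of [5], $D=D_{\tau^\star}$, $L=n\underline\Lambda_{\tau^\star}$ and $\Delta=\underline\Delta$. An empty minimum is $+\infty$ and an empty maximum is $0$.

**Theorem A** (Garreau and Arlot [5, Theorem 3.1]). *For every $y>0$ there is an event of probability at least $1-e^{-y}$ on which, for every $C$ with*
$$\frac{74}3(D+1)\lambda<C<\frac{L\Delta^2}{6DM^2},$$
*every minimizer $\widehat U$ satisfies*
$$|\widehat U|=K\qquad\text{and}\qquad\frac1n\max_{t\in T}\min_{u\in\widehat U}|t-u|\le\frac{148\,DM^2}{\Delta^2}\cdot\frac\lambda n .$$

We prove the following slightly stronger statement.

**Theorem 1.** *For every $y>0$ there is an event $\Omega$ of probability at least $1-e^{-y}$ on which the following holds. Let $C$ be any number with*
$$7(D+3)\lambda\le C<\frac{L\Delta^2}{6DM^2},\tag{1}$$
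*let $\beta=CM^2$, and let $U$ be any set of cuts with*
$$R(U)+\beta|U|\le R(T)+\beta K.\tag{2}$$
*Then $|U|=K$, and the elements $u_1<\dots<u_K$ of $U$ satisfy*
$$|u_j-t_j|\le\frac{21(D+3)M^2\lambda}{\Delta_j^2}\qquad(1\le j\le K).$$

Theorem 1 implies Theorem A. Indeed, every minimizer satisfies (2), we have $\Delta_j\ge\Delta$, and for all $D\ge1$,
$$7(D+3)\le14(D+1)<\tfrac{74}3(D+1),\qquad 21(D+3)\le84D<148D .$$

## 2. Previous work and what is new

**The original proof.** The proof in [5] is the only proof of Theorem A in full that I know. For each candidate segmentation, it expands the cost into an approximation error, a term linear in the noise, and a term quadratic in the noise. It then uses four results:

1. A Bernstein-type bound for the linear term, from Arlot, Celisse and Harchaoui [1, Proposition 3].
2. A concentration inequality for the quadratic term in a Hilbert space, developed in [1, Proposition 1].
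3. A lower bound on the approximation error of segmentations with too few segments, proved by strong induction with a case analysis.
4. A second lower bound on the approximation error, in terms of the localization error.

The first two are made uniform by a weighted union bound over all $2^{n-1}$ segmentations.

**Related results.** For real Gaussian data, Yao [13] proved that Schwarz's criterion estimates the number of changes consistently.

For real sub-Gaussian data, Wang, Yu and Rinaldo [12] proved a non-asymptotic localization bound with no factor $D$. Their proof has four separate lemmas, according to whether an estimated segment contains zero, one, two or more true changes. They take a penalty of order $\log n$, and the constant in their error bound depends on the penalty constant. In Theorem A, by contrast, one error bound holds for all admissible penalties, which can be of order $n$. Verzelen, Fromont, Lerasle and Reynaud-Bouret [11] obtained optimal scalar rates by a finer analysis.

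For kernels and $m$-dependent data, Jia and Diaz-Rodriguez [7] proved asymptotic localization within a window of order $\sqrt{n\log n}$, under further assumptions. None of these results contains Theorem A.

**What is new.** The contribution is a proof of Theorem A that uses none of the four results above. We never expand the cost of the estimated segmentation. We only ask how far it can fall when cuts are added. A single inequality, (6) below, answers this. It gives both bounds on the number of cuts, and a localization bound that does not depend on the penalty. The proof also improves the constants and adapts to each jump $\Delta_j$. The orders of magnitude, including the factor $D$, are those of [5].

**Credit for the ingredients.** The starting point (2) is the usual one, also used in [5]. Refining a candidate segmentation by the true cuts and by two cuts $t\pm r$ is a device from Yao's asymptotic argument [13]; see also [10]. Identity (3) and the uniform control of CUSUM statistics are standard for scalar data [4, 12]. Bounding the norm of a Hilbert-valued sum by bounded differences is also standard; see for example [2, Proposition 12].

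## 3. Proof of Theorem 1

We use one textbook fact [8; 3, Theorem 6.2]. Its short proof is recalled in the appendix.

> **Bounded differences inequality.** Let $F$ be a bounded measurable function of $n$ independent variables, which changes by at most $c_i$ when only the $i$-th variable is changed. Then $\mathbb P(F>\mathbb EF+x)\le\exp\big(-2x^2/\sum_ic_i^2\big)$ for all $x>0$.

Put $s=7M^2\lambda$. Condition (1) then reads
$$\beta\ge(K+4)s\qquad\text{and}\qquad3(K+1)\beta<L\Delta^2/2.\tag{1'}$$

### The gain of a cut

For integers $0\le a<t<b\le n$, let $p=t-a$ and $q=b-t$, and define the CUSUM vector
$$Z_{a,t,b}=\sqrt{\frac{pq}{p+q}}\,\big(\bar Y_{(a,t]}-\bar Y_{(t,b]}\big).$$
For $f,g\in\mathcal H$, expanding the squares gives
$$p\|f\|^2+q\|g\|^2-\frac{\|pf+qg\|^2}{p+q}=\frac{pq}{p+q}\|f-g\|^2 .$$
Taking $f=\bar Y_{(a,t]}$ and $g=\bar Y_{(t,b]}$, we see that
$$\text{cutting a segment }(a,b]\text{ at }t\text{ lowers }R\text{ by exactly }\|Z_{a,t,b}\|^2.\tag{3}$$

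### The event

Let $\Omega$ be the event that $\|Z_{a,t,b}-\mathbb EZ_{a,t,b}\|^2\le s$ for all $0\le a<t<b\le n$. It does not depend on $C$ or $U$.

Fix a triple. Then $Z_{a,t,b}=\sum_iw_iY_i$ with deterministic weights satisfying $\sum_iw_i^2=\frac{pq}{p+q}\big(\frac1p+\frac1q\big)=1$. Let $F=\|\sum_iw_i(Y_i-\mu_i)\|$. By independence,
$$(\mathbb EF)^2\le\mathbb EF^2=\sum_iw_i^2\big(\mathbb E\|Y_i\|^2-\|\mu_i\|^2\big)\le M^2 .$$
Moving $Y_i$ within the ball of radius $M$ changes $F$ by at most $2M|w_i|$. So, with $z=y+\log n$, the bounded differences inequality gives
$$\mathbb P\big(F>M(1+\sqrt{6z})\big)\le e^{-3z}\le n^{-3}e^{-y}.$$
By Cauchy–Schwarz, $M^2(1+\sqrt{6z})^2\le7M^2(1+z)=s$. There are fewer than $n^3$ triples, so $\mathbb P(\Omega)\ge1-e^{-y}$.

The rest of the proof is deterministic and takes place on $\Omega$.

### The key inequality

Adding cuts one at a time and using (3), we get
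$$R(U)-R(V)\ge0\qquad\text{if }V\supseteq U,\tag{4}$$
$$R(T)-R(V)\le s\,|V\setminus T|\qquad\text{if }V\supseteq T.\tag{5}$$
For (5), note that each added cut splits an interval on which $\mu_i$ is constant. Its CUSUM vector has mean zero, so its gain is at most $s$.

Now let $U$ satisfy (2), and put
$$B=\beta(K-|U|)+s|U| .$$
If $V$ consists of $U\cup T$ and at most $h$ further cuts, then $|V\setminus T|\le|U|+h$. Adding (2) and (5) gives
$$R(U)-R(V)\le B+hs.\tag{6}$$

### Step 1: there are at most $K$ cuts

Take $V=U\cup T$ and $h=0$. By (4) and (6), $B\ge0$. On the other hand, $B=sK-(\beta-s)(|U|-K)$, and $\beta-s>sK$ by (1'). Hence $|U|\le K$. If $K=0$, the proof is complete.

### Step 2: every true cut is close to a cut of $U$

Fix $t=t_j$ and let $r=\min\{L,\operatorname{dist}(t,U)\}$. We claim that
$$r\Delta_j^2\le3(B+4s).\tag{7}$$
This is clear if $r=0$, so suppose that $r\ge1$. Let $V=U\cup T\cup\{t-r,t+r\}$, omitting $t-r$ if it is $0$ and $t+r$ if it is $n$. Let $Z=Z_{t-r,t,t+r}$.

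By the choice of $r$, the set $V\setminus\{t\}$ contains $U$ and has $(t-r,t+r]$ as a segment. So (3), (4) and (6) give
$$\|Z\|^2=R(V\setminus\{t\})-R(V)\le R(U)-R(V)\le B+2s .$$
Since $r\le L$, the means $\mu_i$ are constant on $(t-r,t]$ and on $(t,t+r]$. Thus, on $\Omega$, the vector $Z$ is within $\sqrt s$ of $\sqrt{r/2}\,(\mu_t-\mu_{t+1})$. Using $4\sqrt s\,\|Z\|\le\|Z\|^2+4s$, we obtain
$$r\Delta_j^2\le2\big(\|Z\|+\sqrt s\big)^2\le3\|Z\|^2+6s\le3(B+4s).$$
This proves (7).

### Step 3: use (7) twice

Since $\beta\ge4s$, we have $B\le\beta K$ and $B+4s\le(K+1)\beta$. So (7) and (1') give $r<L/2$, and therefore $r=\operatorname{dist}(t_j,U)$.

The $K$ open intervals $(t_j-L/2,\,t_j+L/2)$ are disjoint, and we have just shown that each contains a point of $U$. By Step 1, $|U|=K$, and the $j$-th interval contains exactly one point of $U$, namely $u_j$.

Now that $|U|=K$, we have $B=sK$, and (7) becomes
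$$|u_j-t_j|\le\frac{3(K+4)s}{\Delta_j^2}=\frac{21(D+3)M^2\lambda}{\Delta_j^2}.\qquad\blacksquare$$

## 4. By-products

Nothing in this section is needed for Theorem 1.

**Other losses and constraints.** Theorem 1 matches $u_j$ with $t_j$. It therefore directly bounds all the Hausdorff-type losses of [5, Section 3.2]. Since it assumes only (2), it also covers minimization under any constraint that $T$ satisfies.

**Known number of changes.** Suppose that $U$ minimizes $R$ among sets of $K$ cuts. Then (2) holds for every $\beta$, and $B=sK$. The proof of (7) does not use (1') in this case. Hence, on $\Omega$,
$$\min\{L,\operatorname{dist}(t_j,U)\}\le21(D+3)M^2\lambda/\Delta_j^2 .$$
This contains the variant stated at the end of [5, Section 3.1].

**Dependent data.** Independence was used only to bound $\mathbb P(\Omega)$, and the deterministic argument works for any $s>0$ satisfying (1'). Call the sequence *$m$-dependent* if $(X_i)_{i\le j}$ is independent of $(X_i)_{i>j+m}$ for every $j$.

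**Corollary 2.** *Theorem 1 holds for $m$-dependent sequences, with $7$ replaced by $9(m+1)$ and $21$ replaced by $27(m+1)$.*

*Proof.* Use the usual splitting of $\sum_iw_i(Y_i-\mu_i)$ according to the residue $\rho$ of $i$ modulo $m+1$. Each part is a sum of independent terms. Let $\alpha_\rho=(\sum_{i\equiv\rho}w_i^2)^{1/2}$.

As in Section 3, the part with residue $\rho$ has norm at most $\alpha_\rho M(1+\sqrt{8z})\le3\alpha_\rho M\sqrt\lambda$, except with probability at most $e^{-4z}\le n^{-4}e^{-y}$. There are fewer than $n^3$ triples, each with at most $n$ nonempty parts. Also $\sum_\rho\alpha_\rho\le\sqrt{m+1}$. So $\mathbb P(\Omega)\ge1-e^{-y}$ when $\Omega$ is defined with $s=9(m+1)M^2\lambda$. The rest of the proof is unchanged. $\blacksquare$

For fixed $m$, $D$, $M$ and $\Delta$, and a penalty in the stated range, this locates the changes within $O(\log n)$ observations. The window in [7] is of order $\sqrt{n\log n}$; see also [9].

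## Appendix: the bounded differences inequality

Let $\mathcal F_i$ be generated by the first $i$ variables. Write $F-\mathbb EF=\sum_id_i$, where $d_i=\mathbb E[F\mid\mathcal F_i]-\mathbb E[F\mid\mathcal F_{i-1}]$. Given $\mathcal F_{i-1}$, the variable $d_i$ is centered and, by independence, lies in an interval of length $c_i$.

The function $\psi(\theta)=\log\mathbb E[e^{\theta d_i}\mid\mathcal F_{i-1}]$ has $\psi(0)=\psi'(0)=0$. Its second derivative is the variance of a probability distribution on that interval, so it is at most $c_i^2/4$. Hence $\psi(\theta)\le\theta^2c_i^2/8$.

Successive conditioning gives $\mathbb Ee^{\theta(F-\mathbb EF)}\le\exp(\theta^2\sum_ic_i^2/8)$. Markov's inequality with $\theta=4x/\sum_ic_i^2$ finishes the proof.
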